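# A simultaneous Hechler theorem for measure, category and domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burke and Kada showed that any σ-directed order can be forced to be isomorphic to a basis of the null ideal. We prescribe four σ-directed orders at once, one for each dual pair of independent entries of Cichoń's diagram, assuming only that they form a Tukey chain. In particular, a ccc forcing can give the null ideal a basis isomorphic to $Q$ and the meager ideal a basis isomorphic to $P$ if and only if $P\le_T Q$. We also obtain Cichoń's maximum with the whole right side singular, without large cardinals.

## 1. Introduction

A partial order is *σ-directed* if every countable subset has a strict upper bound. Let $\mathcal N$ and $\mathcal M$ be the null and meager ideals of $2^\omega$, ordered by inclusion. The set $\omega^\omega$ is ordered by $\le^*$.

For relational systems, $(X,Y,R)\le_T(X',Y',R')$ means that there are maps $f:X\to X'$ and $g:Y'\to Y$ such that $f(x)\,R'\,y$ implies $x\,R\,g(y)$. We write $\equiv_T$ for reducibility in both directions, and identify an order $Q$ with $(Q,Q,\le)$.

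### Known results

Hechler [H] proved that every σ-directed $Q$ is isomorphic to a cofinal subset of $\omega^\omega$ in some ccc extension. The same was proved for $\mathcal M$ by Bartoszyński and Kada [BaK], and for $\mathcal N$ by Burke and Kada [BuK]. Farkas [F] proved it simultaneously for all tall analytic P-ideals coded in the ground model. Each of these theorems prescribes a single order.

Work on Cichoń's maximum [GKS, GKMS1] makes the different structures behave differently. It gives Tukey connections with special orders, built from regular cardinals and the orders $[\lambda]^{<\theta}$; see [CM]. In the construction without large cardinals [GKMS1], all entries other than $\mathfrak c$ are regular. With large cardinals, [GKMS2] also allows one of $\operatorname{cov}(\mathcal M)$ and $\mathfrak d$ to be singular, and [CMU, §12] reports that the right side can be made singular using large cardinals.

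### New results

**Theorem A.** Let $Q_4\le_T Q_3\le_T Q_2\le_T Q_1$ be σ-directed partial orders, and let $\lambda=\lambda^{\aleph_0}\ge\max_i|Q_i|$. There is a ccc forcing which forces $\mathfrak c=\lambda$ and all of the following.

1. $\mathcal N$ has a cofinal family of $G_\delta$ sets order-isomorphic to $Q_1$.
2. $(\mathcal N,2^\omega,\not\ni)\equiv_T Q_2$.
3. $\omega^\omega$ has a cofinal subset order-isomorphic to $Q_3$, and $\mathcal M$ has a cofinal family of $F_\sigma$ sets order-isomorphic to $Q_3$.
4. $(2^\omega,\mathcal M,\in)\equiv_T Q_4$.

Taking all four orders equal recovers the theorems of [H], [BaK] and [BuK]. For pairs of bases, the hypothesis is also necessary.

**Corollary B.** For σ-directed $P$ and $Q$, the following are equivalent.

- (a) $P\le_T Q$.
- (b) In some ccc extension, $\mathcal N$ has a cofinal family of Borel sets isomorphic to $Q$, and $\mathcal M$ has one isomorphic to $P$.
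- (c) In some ccc extension, $\mathcal N$ has a cofinal family of Borel sets isomorphic to $Q$, and $\omega^\omega$ has a cofinal subset isomorphic to $P$.

**Corollary C.** Suppose that
$$\aleph_1\le\theta_1\le\theta_2\le\theta_3\le\theta_4\le\lambda_4\le\lambda_3\le\lambda_2\le\lambda_1\le\lambda=\lambda^{\aleph_0},$$
where each $\theta_i$ is regular and $([\lambda_i]^{<\theta_i},\subseteq)$ has cofinality $\lambda_i$. Then a ccc forcing forces
$$\operatorname{add}(\mathcal N)=\theta_1,\quad \operatorname{cov}(\mathcal N)=\theta_2,\quad \mathfrak b=\theta_3,\quad \operatorname{non}(\mathcal M)=\theta_4,$$
$$\operatorname{cov}(\mathcal M)=\lambda_4,\quad \mathfrak d=\lambda_3,\quad \operatorname{non}(\mathcal N)=\lambda_2,\quad \operatorname{cof}(\mathcal N)=\lambda_1,\quad \mathfrak c=\lambda.$$
In particular, over any model of ZFC, a ccc forcing makes these nine cardinals distinct and greater than $\aleph_1$, with the last five singular.

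### Method and credits

We use a finite support iteration with partial, nontransitive memory, in the spirit of Shelah [S]. Monotonicity requirements within a stage come from [H], and weights controlling the sizes of slaloms come from [BuK].

Since the orders are arbitrary, the usual preservation arguments based on the sizes of the iterands are unavailable. We replace them with a repair lemma (§2) and a compactness theorem (§3). The latter combines ultrafilter limits for eventually different forcing [M, GMS] with the idea of Harrington's proof of the Halpern–Läuchli theorem (see [TF]). The centeredness and measure arguments in §4 go back to [JS, Br, K].

## 2. The forcing

Fix an uncountable regular cardinal $\theta$. Stronger conditions are smaller.

A *tag system* is a set $T$ whose elements have *types* in $\{0,1,2,3,4\}$, together with a relation $\lhd$ such that:

- if $t$ has type 0, there is no $t'\lhd t$;
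- $\lhd$ partially orders the tags of type 1, and also the tags of type 3.

The relation need not be transitive on $T$. A set $B\subseteq T$ is *closed* if $t'\lhd t\in B$ implies $t'\in B$.

The set of *coordinates* is
$$I(T)=\{(\xi,t)\in\theta\times T:\ \xi\text{ is even}\iff t\text{ has type }0\}.$$
A coordinate $\alpha=(\xi,t)$ has *stage* $\xi$, the same type as $t$, and *memory*
$$M_\alpha=\{(\eta,t')\in I(T):\eta<\xi,\ t'\lhd t\}.$$
Write $(\xi,t')\prec(\xi,t)$ if $t'\ne t$, $t'\lhd t$, and both tags have type 1 or both have type 3.

We define a finite support iteration $\langle\mathbb P_\xi(T),\dot{\mathbb S}_\xi(T):\xi<\theta\rangle$ with limit $\mathbb P(T)$. Stage $\xi$ adds a real $x_\alpha$ for each coordinate $\alpha$ of that stage. This real lies in $\omega^\omega$ for types 0 and 4, in $2^\omega$ for type 2, and in $([\omega]^{<\omega})^\omega$ for types 1 and 3. For a ground-model set $A$ of coordinates, put $V_A=V[x{\restriction}A]$.

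### One stage

Work in the extension by $\mathbb P_\xi(T)$, and let $\alpha$ have stage $\xi$. Below:

- $s$ is a finite sequence of the appropriate kind, called the *stem*;
- $\Phi$ is a finite list of functions in $\omega^\omega\cap V_{M_\alpha}$, with length $|\Phi|$, and $\Phi(l)=\{f(l):f\in\Phi\}$;
- $L$ is a finite set of coordinates $\beta\prec\alpha$;
- $\varepsilon$ is a positive rational.

A *constraint at $\alpha$* has the following form and meaning.

- **Type 0:** $s$. It demands $s\subset x_\alpha$.
- **Type 1:** $(s,\Phi,L,\varepsilon)$. It demands $s\subset x_\alpha$ and, at each $l\ge|s|$,
$$x_\alpha(l)\supseteq\Phi(l)\cup\bigcup_{\beta\in L}x_\beta(l),\qquad |x_\alpha(l)|\le\varepsilon l.$$
- **Type 2:** a closed set $C$ of positive measure coded in $V_{M_\alpha}$. It demands $x_\alpha\in C$.
- **Type 3:** $(s,\Phi,L)$. Its demands are those of type 1 without the size bound.
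- **Type 4:** $(s,\Phi)$. It demands $s\subset x_\alpha$ and $x_\alpha(l)\notin\Phi(l)$ at each $l\ge|s|$.

A condition $p\in\mathbb S_\xi$ assigns constraints to finitely many coordinates of stage $\xi$. At types 1 and 3 we require $L_\alpha\subseteq\operatorname{dom}p$, and $|s_\beta|\le|s_\alpha|$ for $\beta\in L_\alpha$. At type 1 we also require $|s_\alpha|\ge1$ and
$$\frac{|\Phi_\alpha|}{|s_\alpha|}+\sum_{\beta\in L_\alpha}\varepsilon_\beta\le\varepsilon_\alpha. \tag{1}$$
Let $[p]$ be the closed set of sequences satisfying all constraints of $p$. Put $q\le p$ if $[q]\subseteq[p]$.

The *default value* at $l\ge|s_\alpha|$ is $\Phi_\alpha(l)\cup\bigcup_{\beta\in L_\alpha}x_\beta(l)$ for types 1 and 3, and $\min(\omega\setminus\Phi_\alpha(l))$ for type 4. If the coordinates in $L_\alpha$ satisfy their constraints, then the default value satisfies the demand at $l$, by (1). In particular, $[p]\neq\emptyset$.

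**Lemma 2.1.**

- (a) Two conditions $p,q$ are compatible if and only if $[p]\cap[q]\ne\emptyset$ and their closed sets at each common type 2 coordinate meet in positive measure.
- (b) $\mathbb S_\xi$ is ccc.
- (c) A generic filter determines the reals $x_\alpha$ of stage $\xi$, and consists exactly of the conditions they satisfy.
- (d) The generic reals satisfy the demands of any constraint of type 1, 3 or 4 at almost all $l$. If $\alpha$ has type 2, then $x_\alpha$ is random over $V_{M_\alpha}$.

*Proof.* Given $y\in[p]$, we can strengthen $p$ as follows. Enlarge its domain, its lists and its sets $L_\alpha$ by any finite amounts, and shrink its closed sets to ones of positive measure. Working downwards along $\prec$, choose new $\varepsilon_\alpha$, as small as desired, with $2\sum_{\beta\in L_\alpha}\varepsilon_\beta<\varepsilon_\alpha$. Then use the stems $y_\alpha{\restriction}n$ for a sufficiently large $n$. The result extends $p$, and satisfies (1) with $\varepsilon_\alpha/2$ on the right.

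Applying this construction to a point of $[p]\cap[q]$ proves the nontrivial direction of (a). The construction also proves (d), by density.

For (b), take uncountably many conditions satisfying (1) with $\varepsilon_\alpha/2$. Thin them out so that their domains form a Δ-system, and their stems and rationals agree on the root. By the Lebesgue density theorem, we may also assume that at each type 2 coordinate of the root, all their closed sets have relative measure greater than $1/2$ in one basic clopen set. Any two of these conditions are compatible: on the root, concatenate the lists, unite the sets $L_\alpha$, and intersect the closed sets.

For (c), stems become arbitrarily long and closed sets arbitrarily small. This defines the $x_\alpha$, which satisfy every condition in the filter because the sets $[p]$ are closed. If $q$ is incompatible with $p$, then by (a) some $q'\le q$ has $[q']\cap[p]=\emptyset$. This is absolute, so the $x_\alpha$ satisfy no condition outside the filter. ∎

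Thus $\mathbb P(T)$ is ccc. We identify generic filters with generic sequences $x$, and compare conditions of the iteration in its Boolean completion.

### Normal conditions

A *Borel function of $x{\restriction}A$* always means a Borel function coded in $V$ and depending on countably many coordinates in $A$. Borel statements are understood in the same way.

Every real in $V_A$ is the value of such a function. Indeed, $V_A$ is the extension by the complete subalgebra generated by the Boolean values of the statements $x_\alpha(l)=v$, for $\alpha\in A$. By ccc, this is the σ-subalgebra they generate.

A *normal condition* is a finite assignment of constraints, subject to the requirements above, in which:

- the domain, stems, sets $L_\alpha$ and rationals are ground-model objects;
- each $\Phi_\alpha$ is a finite list of Borel functions of $x{\restriction}M_\alpha$;
- each $C_\alpha$ is a Borel function of $x{\restriction}M_\alpha$ whose values have measure at least some fixed $\delta_\alpha>0$.

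Normal conditions are dense in each $\mathbb P_\xi(T)$, by induction on $\xi$: extend the earlier part of a condition to decide the finite data and the Borel codes at its last stage.

A normal condition belongs to the generic filter exactly when $x$ satisfies it, and this is a Borel statement. A finite union of normal conditions which agree on common coordinates is normal.

**Lemma 2.2.** If $B\subseteq T$ is closed, then $\mathbb P_\xi(B)$ is canonically a complete subforcing of $\mathbb P_\xi(T)$ for all $\xi\le\theta$.

*Proof.* Induct on $\xi$. Coordinates in $I(B)$ have the same memories in both systems. Hence $\mathbb S_\xi(B)$ consists of the conditions of $\mathbb S_\xi(T)$ with domain in $I(B)$, and order and compatibility agree.

If $q\in\mathbb S_\xi(B)$ extends $p{\restriction}I(B)$, default values let us complete a point of $[q]$ to a point of $[p]$. So $q$ and $p$ are compatible by Lemma 2.1(a). Thus $\mathbb S_\xi(B)$ is a complete subforcing of $\mathbb S_\xi(T)$, which gives the successor step. The limit step is the standard fact that such stagewise complete embeddings pass to finite support limits (see [BF]). ∎

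A *finite modification* of $x$ changes finitely many entries $x_\alpha(l)$ in total.

**Lemma 2.3.** A finite modification of a generic sequence is generic.

*Proof.* It suffices to change one entry $x_\alpha(l)$, say at stage $\xi$. Consider the dense set of conditions in $\mathbb S_\xi$ which mention $\alpha$ and whose stems are all longer than $l$. Transposing the old and new values of the entry induces an automorphism of this set. At type 2 the transposition acts on closed sets and preserves measure.

So the modified sequence is generic through stage $\xi$, and generates the same model. The remaining iteration is unchanged, since it is defined from the models $V_{M_\beta}$, and a finite modification changes none of them. ∎

### Repairing a generic sequence

Let $A\subseteq I(T)$ be downward closed under $\prec$, and let $p$ be normal. Define the *repair* $x^p$ of $x$ outside $A$ as follows.

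Process the coordinates $\alpha\in\operatorname{dom}p\setminus A$ in order of stage, and within a stage in an order extending $\prec$. Evaluate $p(\alpha)$ on the sequence obtained so far.

- At type 2, replace $x_\alpha$ by its first finite modification belonging to $C_\alpha$, in a fixed enumeration, if there is one.
- At the other types, overwrite the beginning of $x_\alpha$ with $s_\alpha$. At each $l\ge|s_\alpha|$ where the demand fails, substitute the default value.

Leave all other coordinates unchanged.

If $x$ is generic, then $x^p$ is a finite modification of $x$ and $x^p{\restriction}A=x{\restriction}A$. Indeed, inductively each evaluated constraint is coded in $V_{M_\alpha}$, so Lemma 2.1(d) applies. At type 2 a suitable modification exists by the zero-one law.

The definition also gives the following locality property.

**(L)** If $B$ is closed, each repaired coordinate in $I(B)$ is a Borel function of original coordinates in $I(B)$ of the same or earlier stages.

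Let $p^A$ be the condition with domain $A\cap\operatorname{dom}p$ whose constraint at $\alpha$ is the name for $p(\alpha)$ evaluated at $x^p$. This is a condition, because $x^p{\restriction}M_\alpha\in V_{M_\alpha}$. It need not be normal. If $M_\alpha\subseteq A$, its constraint at $\alpha$ is just $p(\alpha)$.

**Lemma 2.4 (Repair).** Every Borel statement about $x{\restriction}A$ forced by $p$ is forced by $p^A$.

*Proof.* Let $x$ be generic and satisfy $p^A$. Then $x^p$ satisfies the constraints of $p$ in $A$, since $A$ is downward closed under $\prec$. By induction along the repair, it satisfies those outside $A$ as well. By Lemma 2.3 it is generic, so the statement holds of $x^p{\restriction}A=x{\restriction}A$. ∎

**Corollary 2.5.** Let $B$ be closed and $p$ normal. Then $p{\restriction}I(B)$ forces every Borel statement about $x{\restriction}I(B)$ that $p$ forces. Consequently, every normal $q\le p{\restriction}I(B)$ with domain in $I(B)$ is compatible with $p$.

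*Proof.* Here $p^{I(B)}=p{\restriction}I(B)$. For the last assertion, consider the statement "$x$ does not satisfy $q$". ∎

## 3. A compactness theorem

**Theorem 3.1.** Suppose that:

- (i) $\{t:t\lhd a\}$ is closed for every tag $a$ of type 4;
- (ii) there are uncountably many tags of type 0, called *blank*, which are $\lhd$ every tag of type 4.

Let $p_m$ ($m<\omega$) be normal conditions which differ only in their lists at type 4 coordinates. Suppose these lists all have length at most $w$. Then some condition forces that infinitely many $p_m$ belong to the generic filter.

We will take limits of the lists along an ultrafilter. The difficulty is that each limit must belong to the memory model of its own coordinate, and these models need not be comparable.

### A partition lemma

The following is the combinatorial step in Harrington's argument.

**Lemma 3.2.** For every $n<\omega$ and every set $\Lambda$, there is an infinite cardinal $\kappa$ with the following property. Let $r_\sigma$ ($\sigma\in\kappa^n$) be finite functions with values in $\Lambda$, and let $\chi:\kappa^n\to\Lambda$. Then there is a color $\chi_0$ such that, for every $N<\omega$, there are $H_1,\dots,H_n\in[\kappa]^N$ for which $\chi$ is constantly $\chi_0$ on $\prod_iH_i$ and $\bigcup\{r_\sigma:\sigma\in\prod_iH_i\}$ is a function.

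*Proof.* The case $n=0$ is trivial. Otherwise enumerate each $\operatorname{dom}r_\sigma$ without repetition as $e_0(\sigma),e_1(\sigma),\dots$.

For sufficiently large $\kappa$, the Erdős–Rado theorem gives an infinite $Z\subseteq\kappa$ on whose increasing $n$-tuples both $\chi(\sigma)$ and the finite sequence $\langle r_\sigma(e_l(\sigma))\rangle_l$ are constant. By Ramsey's theorem, we may assume that for such tuples the truth of $e_l(\sigma)=e_{l'}(\sigma')$ depends only on $l$, $l'$ and the order pattern of $(\sigma,\sigma')$.

Choose $H_1<\dots<H_n$ of size $N$ in $Z$, with an element of $Z$ strictly between any two chosen points. Suppose that $\sigma,\sigma'\in\prod_iH_i$ and $e_l(\sigma)=e_{l'}(\sigma')$. Choose $\sigma''(i)\in Z$ strictly between $\sigma(i)$ and $\sigma'(i)$ when these differ, and equal to them otherwise.

The pairs $(\sigma,\sigma')$, $(\sigma,\sigma'')$ and $(\sigma'',\sigma')$ have the same pattern. Hence
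$$e_{l'}(\sigma'')=e_l(\sigma)=e_{l'}(\sigma')=e_l(\sigma'').$$
So $l=l'$, and $r_\sigma$ and $r_{\sigma'}$ agree at the point in question. ∎

### Grids of generic sequences

Let $\alpha_j=(\xi_j,a_j)$, for $j<k$, be the type 4 coordinates of the $p_m$. Write $p_m(\alpha_j)=(s_j,\Phi_{j,m})$. We may assume $k>0$. Put
$$B_j=\{t:t\lhd a_j\},\qquad J(t)=\{j<k:t\in B_j\}.$$
By (i), $t'\lhd t$ implies $J(t')\supseteq J(t)$.

Let $\mathcal J$ be the set of proper subsets of $k$. For a family $H=(H_J)_{J\in\mathcal J}$ of nonempty sets, define a tag system $T[H]$. Its tags are the pairs
$$(t,\mu),\qquad t\in T,\quad\mu\in\prod\{H_J:J\in\mathcal J,\ J\supseteq J(t)\}.$$
The type of $(t,\mu)$ is that of $t$. Put $(t',\mu')\lhd(t,\mu)$ if $t'\lhd t$ and $\mu'\subseteq\mu$. Write $T[\kappa]$ when every $H_J$ is $\kappa$.

Each $\nu\in\prod H$ determines a closed copy of $T$ in $T[H]$, consisting of the tags $(t,\mu)$ with $\mu\subseteq\nu$. By Lemma 2.2, a $\mathbb P(T[H])$-generic sequence therefore gives $\mathbb P(T)$-generic sequences $x^\nu$, for $\nu\in\prod H$. Blank tags have just one copy, so all the $x^\nu$ agree at blank coordinates.

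Call a Borel function $X$ of $x$, with values in $\mathcal P(\omega)$, *large* if for every family $H$ of nonempty finite sets,
$$\mathbb P(T[H])\Vdash\ \bigcap_{\nu\in\prod H}X(x^\nu)\text{ is infinite}.$$
Shrinking the sets $H_J$ gives a closed subsystem. It therefore suffices to check one family with all $|H_J|=N$ for each $N\geq 1$. For the same reason, if $X$ is large, then $\mathbb P(T[\kappa])$ forces that any finitely many of the sets $X(x^\nu)$ have infinite intersection.

**Lemma 3.3.** Fix $j<k$, and put $\xi=\xi_j$. Let $X$ be large and depend only on stages below $\xi$. Let $Y$ be a Borel function of $x{\restriction}M_{\alpha_j}$ with values in $\mathcal P(\omega)$, and let $q\in\mathbb P_\xi(B_j)$ be normal.

Then there are a normal $q'\le q$ in $\mathbb P_\xi(B_j)$ and a choice $Y'\in\{Y,\omega\setminus Y\}$ such that the following function is large:
$$X'(x)=\begin{cases}X(x)\cap Y'(x)&\text{if $x$ satisfies $q'$,}\\ X(x)&\text{otherwise.}\end{cases}$$

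*Proof.* Let $d=\{J\in\mathcal J:j\in J\}$, and take $\kappa$ sufficiently large. Choose a $\mathbb P_\xi(T[\kappa])$-name $\dot U$ for a nonprincipal ultrafilter on $\omega$ containing all the sets $X(x^\nu)$.

The copy of $B_j$ determined by $\nu$ depends only on $\sigma=\nu{\restriction}d$. Call this closed set $B^\sigma$, and call its generic sequence $x^\sigma$.

For each $\sigma\in\kappa^d$, choose a normal $r_\sigma\in\mathbb P_\xi(T[\kappa])$ which forces that $x^\sigma$ satisfies $q$, and decides whether $Y(x^\sigma)\in\dot U$. Let $q_\sigma\in\mathbb P_\xi(B_j)$ correspond to $r_\sigma{\restriction}I(B^\sigma)$. By Corollary 2.5, $q_\sigma\le q$. Color $\sigma$ by $q_\sigma$ and the decision.

A constraint at $(\eta,(t,\mu))$ refers only to tags $(t',\mu')$ with $\mu'\subseteq\mu$. Such a $\mu'$ is determined by $t'$ and $\mu$. Thus, given its coordinate, the constraint is determined by the constraint for $T$ obtained by erasing second components. We may therefore regard the $r_\sigma$ as finite functions into a set independent of $\kappa$. The set of colors is also independent of $\kappa$.

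Before applying Lemma 3.2, add the following auxiliary entries to the function $r_\sigma$, for each $J\in d$:

- $(J,\sigma(J))\mapsto1$;
- $(J,\zeta)\mapsto0$ whenever $\zeta\ne\sigma(J)$ and $\zeta=\mu(J)$ for the tag $(t,\mu)$ of some coordinate of $r_\sigma$.

Lemma 3.2 gives a color, which specifies $q'$ and $Y'$. For any $N$, it gives sets $H_J$ ($J\in d$) of size $N$ such that, for $\sigma\in\prod_{J\in d}H_J$:

- $q_\sigma=q'$, and $r_\sigma$ forces $Y'(x^\sigma)\in\dot U$;
- the conditions $r_\sigma$ agree on common coordinates;
- if $(t,\mu)$ is the tag of a coordinate of $r_\sigma$, $J\in d$ and $\mu(J)\in H_J$, then $\mu(J)=\sigma(J)$.

The last assertion follows from agreement of the auxiliary entries.

For $J\notin d$, choose $H_J\in[\kappa]^N$ avoiding the finitely many values $\mu(J)$ occurring in the domains of these $r_\sigma$. If a coordinate of $r_\sigma$ has its tag $(t,\mu)$ in $T[H]$, it follows that $\mu\subseteq\sigma$. Then either $J(t)=k$ or $J(t)\in\operatorname{dom}\mu\subseteq d$, so $t\in B_j$. Hence
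$$r_\sigma{\restriction}I(T[H])\text{ is exactly the copy of $q'$ on }I(B^\sigma). \tag{2}$$

Take any normal $r\in\mathbb P_\xi(T[H])$ which decides, for each $\sigma\in\prod_{J\in d}H_J$, whether $x^\sigma$ satisfies $q'$. Let $\Sigma$ be the set of $\sigma$ with a positive decision. The union $\bigcup_{\sigma\in\Sigma}r_\sigma$ is a normal condition. By (2) and Corollary 2.5, it is compatible with $r$.

A common extension forces $X'(x^\nu)\in\dot U$ for every $\nu\in\prod H$. So $r$ does not force the intersection of these sets to be finite. Such conditions $r$ are dense, and therefore $X'$ is large. ∎

### Proof of Theorem 3.1

We will choose finite lists $\Psi_j$ of Borel functions of $x{\restriction}M_{\alpha_j}$. Given $\Psi_j$, put
$$X_j(x)=\begin{cases}\{m:x\text{ satisfies }p_m(\alpha_j)\}&\text{if $x$ satisfies $(s_j,\Psi_j)$ at $\alpha_j$,}\\ \omega&\text{otherwise.}\end{cases}$$
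It suffices to make $\bigcap_{j<k}X_j$ large. The required condition is then obtained from $p_0$ by replacing each $\Phi_{j,0}$ with $\Psi_j$.

We treat the stages $\xi_j$ in increasing order. Let $\xi=\eta+1$ be the next stage, and let $E=\{j:\xi_j=\xi\}$. Inductively, $X=\bigcap_{\xi_j<\xi}X_j$ is large; initially $X=\omega$.

**Step 1: defining the limits.** A *request* is a triple $(j,l,v)\in E\times\omega\times\omega$. Put
$$Y_{j,l,v}(x)=\{m:v\in\Phi_{j,m}(x)(l)\}.$$
Enumerate the requests so that each occurs infinitely often.

Construct large functions $X_\tau$, for $\tau\in\omega^{<\omega}$, starting with $X_\emptyset=X$. Suppose $(j,l,v)$ is request number $|\tau|$. Apply Lemma 3.3 to $X_\tau$ and $Y_{j,l,v}$. The resulting conditions $q'$ are dense in $\mathbb P_\xi(B_j)$. By ccc, choose a predense sequence $(q_{\tau,n})_{n<\omega}$ of them. Let $Y_{\tau,n}$ be the corresponding choices of a side, and let $X_{\tau^\frown n}\subseteq X_\tau$ be the corresponding large functions.

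Choose a blank coordinate $\gamma$ of stage $\eta$ on which none of the countably many $q_{\tau,n}$ depends. Then $c=x_\gamma$ is Cohen over the model generated by all other coordinates of stages below $\xi$. For every $\tau$, the generic $x$ satisfies some $q_{\tau,n}$, and the function giving the least such $n$ belongs to that model. Consequently each request has an occurrence $i$ for which $x$ satisfies $q_{c{\restriction}i,c(i)}$.

Put $v\in\psi_j(x)(l)$ if, at the first such occurrence of $(j,l,v)$, the side chosen as $Y_{c{\restriction}i,c(i)}$ was $Y_{j,l,v}$. Otherwise, or if there is no such occurrence, put $v\notin\psi_j(x)(l)$. Since $\gamma\in M_{\alpha_j}$, this defines a Borel function $\psi_j$ of $x{\restriction}M_{\alpha_j}$.

Fix a finite grid $H$ and work in the extension by $\mathbb P_\xi(T[H])$. The real $c$ is the same for every $x^\nu$. The sets
$$\bigcap_{\nu\in\prod H}X_{c{\restriction}i}(x^\nu),\qquad i<\omega,$$
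are infinite and decreasing. Let $U$ be a nonprincipal ultrafilter containing them all. By construction, $U$ contains every $X(x^\nu)$, and for all $\nu$ and all requests,
$$v\in\psi_j(x^\nu)(l)\iff\{m:v\in\Phi_{j,m}(x^\nu)(l)\}\in U. \tag{3}$$

In particular, it is forced that $|\psi_j(x)(l)|\le w$. Choose $\Psi_j$ to be a list of $w$ Borel functions of $x{\restriction}M_{\alpha_j}$ whose values at $l$ cover $\psi_j(x)(l)$ whenever this set has size at most $w$. This choice does not depend on $H$.

**Step 2: preserving largeness.** Stay in the model containing $U$. Let $r\in\mathbb S_\xi(T[H])$ and $m_0<\omega$. Extend $r$ to decide, for every $j\in E$ and $\nu\in\prod H$, whether $x^\nu$ satisfies $(s_j,\Psi_j)$ at $\alpha_j$. Arrange also that its stem $s_{j,\nu}$ at the corresponding copy of $\alpha_j$ has length at least $|s_j|$.

If the decision for $(j,\nu)$ is positive, then $s_{j,\nu}$ extends $s_j$, and
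$$s_{j,\nu}(l)\notin\psi_j(x^\nu)(l)\qquad\text{for }|s_j|\le l<|s_{j,\nu}|.$$
By (3), for $U$-almost all $m$ the same holds with $\Phi_{j,m}$ in place of $\psi_j$.

Choose $m>m_0$ in $\bigcap_\nu X(x^\nu)$ which works for all the finitely many positive decisions. For each of them, append $\Phi_{j,m}(x^\nu)$ to the list at the corresponding coordinate. The resulting condition forces
$$m\in\bigcap_{\nu\in\prod H}\Big(X(x^\nu)\cap\bigcap_{j\in E}X_j(x^\nu)\Big).$$
Hence $X\cap\bigcap_{j\in E}X_j$ is large. This completes the induction. ∎

## 4. The tag system for Theorem A

Assume that the $Q_i$ are disjoint. For $j\ge i$, choose $f_{ji}:Q_j\to Q_i$ such that $\{b:f_{ji}(b)\le a\}$ is bounded for every $a\in Q_i$. Take $f_{ii}$ to be the identity. For $a\in Q_i$, put
$$u(a)=\bigcup_{j\ge i}\{b\in Q_j:\exists b'\ge b\ \ f_{ji}(b')\le a\}.$$
This set increases with $a$, and its intersection with each $Q_j$ is bounded. Also $u(a)\cap Q_i=\{b:b\le a\}$.

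For $1\le i\le4$, the tags of type $i$ are the elements of $Q_i$. The tags of type 0 are:

- a tag $\hat a$ for every $a\in\bigcup_iQ_i$, with $u(\hat a)=\{a\}$;
- $\lambda$ blank tags $t$, with $u(t)=\emptyset$.

For $a\in Q_i$ and any tag $t$, define
$$t\lhd a\iff u(t)\cap Q_j\subseteq u(a)\text{ for every }j\ge i.$$
This is a tag system with the following properties.

- **(T1)** For $a,b\in Q_i$, each of $a\lhd b$ and $\hat a\lhd b$ is equivalent to $a\le b$.
- **(T2)** Suppose $t'\lhd t\lhd a$. Then $t'\lhd a$ if $\operatorname{type}(t)\le\operatorname{type}(a)$, and also if $t'$ and $t$ have the same type.
- **(T3)** For every $i$ and every countable set of tags, there is $a\in Q_i$ such that all these tags are $\lhd a$.

The first two follow from the definition and the monotonicity of $u$. For (T3), choose for each $j\ge i$ a bound $b_j$ for the countably many sets $u(t)\cap Q_j$. Then take $a$ above all the $f_{ji}(b_j)$. By (T2), the hypotheses of Theorem 3.1 hold.

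Let $\theta$ be the least size of an unbounded subset of $Q_4$. It is uncountable and regular, and $Q_4$ contains an increasing unbounded sequence $(b_\xi)_{\xi<\theta}$.

We force with $\mathbb P(T)$ for this $\theta$. There are at most $\lambda^{\aleph_0}=\lambda$ normal conditions, and stage 0 adds $\lambda$ Cohen reals. So $\mathfrak c=\lambda$ in the extension.

Put
$$A_b=\{(\eta,t)\in I(T):t\lhd b\},\qquad c_a=x_{(0,\hat a)}.$$

**Proposition 4.1.** Let $a,b\in Q_i$ with $a\not\le b$. The following are forced.

1. If $i=1$, there is no $S\in V_{A_b}$ with $|S(l)|\le2^l$ for all $l$ and $c_a(l)\in S(l)$ for almost all $l$.
2. If $i=2$, every $y\in\omega^\omega\cap V_{A_b}$ with $y(l)<2^l$ for all $l$ agrees with $c_a$ infinitely often.
3. If $i=3$, no $y\in\omega^\omega\cap V_{A_b}$ dominates $c_a$.
4. If $i=4$, then $c_a$ is Cohen over $V_{A_b}$.

*Proof.* Put $A=A_b$ and $\gamma=(0,\hat a)$. By (T1), $\gamma\notin A$. By (T2), $A$ is downward closed under $\prec$, and $M_\alpha\subseteq A$ whenever $\alpha\in A$ has type at most $i$.

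Suppose one of the first three assertions fails. Represent the counterexample by a Borel function of $x{\restriction}A$ which satisfies the stated bounds everywhere. In case 2 put $S(l)=\omega\setminus\{y(l)\}$, and in case 3 put $S(l)=\{0,\dots,y(l)\}$.

Some normal $p$ forces $c_a(l)\in S(l)$ for all $l\ge l_0$. We may assume that its stem at $\gamma$ has length $l\ge l_0$. Obtain $p_m$ by appending $m$ to this stem. Then $p_m$ forces $m\in S(l)$, so Lemma 2.4 gives
$$p_m^A\Vdash m\in S(l). \tag{4}$$
The conditions $p_m^A$ have the same domain, stems, sets $L_\alpha$ and list lengths. Their constraints at coordinates of type at most $i$ are identical.

*Case $i=1$.* Let $n$ be the number of type 2 coordinates in the common domain, and let $\delta>0$ bound all the corresponding measures from below. Choose $N$ with $\delta^nN>2^l$.

Among any $h$ sets of measure at least $\delta$, at least $\delta h$ have an intersection of positive measure. This follows by integrating the sum of their indicator functions.

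Start with the indices $m<N$. Pass through the finitely many relevant stages in order, building a common extension of the retained conditions $p_m^A$. At each type 2 coordinate, retain at least a fraction $\delta$ of the indices whose closed sets meet in positive measure. Extend the earlier part of the common extension to decide which indices these are. At types 3 and 4, concatenate the lists.

This gives a common extension of more than $2^l$ of the $p_m^A$, contradicting (4).

*Case $i=2$.* The conditions $p_m^A$, for $m<2^l$, have a common extension: concatenate their lists at types 3 and 4. By (4), it forces $y(l)\ge2^l$, a contradiction.

*Case $i=3$.* The $p_m^A$ differ only in their lists at type 4 coordinates. The memory of such a coordinate consists of all earlier coordinates with tags in a closed set. So (L) shows that the $p_m^A$ are normal. By Theorem 3.1 and (4), some condition forces that $S(l)$ is infinite, a contradiction.

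*Case $i=4$.* Here $\{t:t\lhd b\}$ is closed. Suppose a normal $p$ forces that $c_a$ is a branch through a nowhere dense tree $R$, given by a Borel function of $x{\restriction}A$. Lengthening the stem of $p$ at $\gamma$ does not change $p{\restriction}A$. By Corollary 2.5, $p{\restriction}A$ forces every extension of that stem to belong to $R$. This is impossible. ∎

## 5. Proof of Theorem A

For $a\in Q_i$, define
$$\rho(a)=\omega\cdot\big(1+\min\{\xi:b_\xi\notin u(a)\}\big).$$
This is a nonzero limit ordinal below $\theta$. The function $\rho$ is monotone on $Q_i$, and $\rho(a)>\xi$ whenever $a\ge f_{4i}(b_\xi)$. Put
$$W_a=V[x{\restriction}\{(\eta,t)\in A_a:\eta<\rho(a)\}],\qquad g_a=x_{(\rho(a)+1,a)}.$$
The model $W_a$ is contained in the memory model of $g_a$. We have the following facts.

- **(W1)** The models $W_a$ increase with $a\in Q_i$, and every real belongs to one of them.
- **(W2)** $c_a\in W_a\subseteq V_{A_a}$, and $g_a\in V_{A_a}$.
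- **(W3)** If $a\le b$ and $\rho(a)<\rho(b)$, then $g_a\in W_b$.
- **(W4)** If $i\in\{1,3\}$, $a\le b$ and $\rho(a)=\rho(b)$, then $g_a(l)\subseteq g_b(l)$ for almost all $l$.

For (W1), recall that every real depends on countably many coordinates, and use (T3) and the unboundedness of $\rho$. The remaining facts follow from (T1) and Lemma 2.1(d).

### The basis of the null ideal

For each $l$, enumerate the clopen sets of measure at most $2^{-l}$ as $(D^l_m)_{m<\omega}$. Every null Borel set is contained in $\limsup_lD^l_{f(l)}$ for some $f$ in any given model containing its code. To see this, cover the set infinitely often by a sequence of clopen sets with summable measures, and group a tail of this sequence into finite blocks.

For $a\in Q_1$, let
$$N_a=\limsup_l\ \bigcup_{m\in g_a(l)}D^l_m.$$
By Lemma 2.1(d), $|g_a(l)|\le l$ for almost all $l$, so $N_a$ is a null $G_\delta$ set. By the same lemma, $N_a$ contains every null Borel set coded in $W_a$. Thus (W1) gives cofinality. Facts (W3) and (W4) show that $a\le b$ implies $N_a\subseteq N_b$.

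Suppose that $a\not\le b$ but $N_a\subseteq N_b$. We use Bartoszyński's argument with independent sets (see [Ba]). Fix independent clopen sets $G_{l,m}$ of measure $2^{-l}$, for $l\ge1$ and $m<\omega$. The null set $\limsup_lG_{l,c_a(l)}$ is coded in $W_a$, so it is contained in $N_b$.

In $V_{A_b}$, choose a nonempty compact set $C$ disjoint from $N_b$ such that every nonempty $C\cap[s]$ has positive measure. For each such $s$, put
$$S_s(l)=\{m:G_{l,m}\cap C\cap[s]=\emptyset\}.$$
By independence,
$$0<\operatorname{Leb}(C\cap[s])\le\prod_{l\geq 1}(1-2^{-l})^{|S_s(l)|}.$$
Hence $|S_s(l)|\le2^l$ for almost all $l$.

The closed sets $\bigcap_{l\ge l_0}(2^\omega\setminus G_{l,c_a(l)})$ cover $C$. By the Baire category theorem, one of them contains a nonempty $C\cap[s]$. Then $c_a(l)\in S_s(l)$ for almost all $l$, contradicting Proposition 4.1(1). This proves assertion 1.

### The dominating family

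For $a\in Q_3$, put $d_a(l)=\max(g_a(l)\cup\{0\})$. This function dominates $\omega^\omega\cap W_a$. By (W1), (W3) and (W4), the family is cofinal and monotone. If $d_a\le^*d_b$, then $c_a\le^*d_b\in V_{A_b}$, so $a\le b$ by Proposition 4.1(3).

### The basis of the meager ideal

We use the familiar combination of a Cohen real and a later dominating real, as in [BaK]. Fix a blank tag $t_*$, and let $z_\xi\in2^\omega$ be $x_{(\xi,t_*)}$ reduced modulo 2. Enumerate $2^{<\omega}$ as $(s_n)_{n<\omega}$. For $a\in Q_3$, put
$$K_a=2^\omega\setminus\limsup_n\big[s_n{}^\frown(z_{\rho(a)}{\restriction}d_a(n))\big].$$
This is a meager $F_\sigma$ set coded in $V_{A_a}$.

Let $(O_n)$ be a decreasing sequence of dense open sets coded in $W_a$. Since $z_{\rho(a)}$ is Cohen over $W_a$, there is $f\in W_a[z_{\rho(a)}]$ with
$$[s_n{}^\frown(z_{\rho(a)}{\restriction}f(n))]\subseteq O_n\qquad\text{for all }n.$$
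The function $f$ belongs to the memory model of $g_a$, so $f\le^*d_a$. Therefore $2^\omega\setminus K_a\subseteq\bigcap_nO_n$. Thus $K_a$ contains every meager Borel set coded in $W_a$, and the family is cofinal.

Let $a\le b$. If $\rho(a)<\rho(b)$, then $K_a$ is coded in $W_b$. If $\rho(a)=\rho(b)$, the two definitions use the same Cohen real, and $d_a\le^*d_b$. In either case $K_a\subseteq K_b$.

Conversely, suppose $K_a\subseteq K_b$. In $W_a$, choose $0=n_0<n_1<\cdots$ with $c_a(l)<n_{k+1}$ for all $l\le n_k$. The set
$$F=\{y\in2^\omega:\text{for almost all }k,\ y\text{ is not identically 0 on }[n_k,n_{k+1})\}$$
is meager, so $F\subseteq K_a\subseteq K_b$.

By the standard description of meager sets [BJ, §2.2], there are an interval partition $(I_n)$ and a real $z$ in $V_{A_b}$ such that every $y\in K_b$ satisfies $y{\restriction}I_n\ne z{\restriction}I_n$ for almost all $n$.

Almost every $I_n$ must contain an interval $[n_k,n_{k+1})$. Otherwise, choose infinitely many pairwise nonadjacent $I_n$ containing none. The real equal to $z$ on these intervals and to 1 elsewhere would belong to $F\setminus K_b$.

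It follows that $c_a(l)\le\max I_{n+1}$ whenever $l\in I_n$ and $n$ is large. By Proposition 4.1(3), $a\le b$. This completes assertion 3.

### The two covering relations

For $a\in Q_2$, the real $g_a$ is random over $W_a$. Given a null set, choose $a$ such that a null Borel superset is coded in $W_a$. The set then omits $g_b$ for every $b\ge a$. Hence $(\mathcal N,2^\omega,\not\ni)\le_TQ_2$.

For the converse, identify binary strings of length $l$ with numbers below $2^l$. The set
$$Z_a=\{y\in2^\omega:y{\restriction}l=c_a(l)\text{ for infinitely many }l\}$$
is null. Given $y$, choose $b\in Q_2$ with $y\in V_{A_b}$. By Proposition 4.1(2), $y\notin Z_a$ implies $a\le b$. This proves assertion 2.

For assertion 4 we may work in $\omega^\omega$, which is homeomorphic to a co-countable subset of $2^\omega$. For $a\in Q_4$, the meager set
$$\{y:y(l)\ne g_a(l)\text{ for almost all }l\}$$
contains $\omega^\omega\cap W_a$. With (W1), this gives the reduction to $Q_4$.

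Given a meager set $X$, choose $b\in Q_4$ such that a meager Borel superset of $X$ is coded in $V_{A_b}$. By Proposition 4.1(4), $c_a\in X$ implies $a\le b$. This gives the opposite reduction, and completes the proof of Theorem A. ∎

## 6. Proofs of the corollaries

**Proof of Corollary B.** If (a) holds, apply Theorem A with $Q_1=Q_2=Q$ and $Q_3=Q_4=P$. This gives (b) and (c) in one extension.

Conversely, ZFC proves $\omega^\omega\le_T\mathcal M\le_T\mathcal N$ (see [Ba]). So either (b) or (c) gives $P\le_TQ$ in a ccc extension. Fix a condition forcing that $\dot f:P\to Q$ and $\dot g:Q\to P$ witness this.

Below that condition, each $\dot f(p)$ and each $\dot g(q)$ has only countably many possible values. In $V$, choose upper bounds $F(p)$ and $G(q)$ for these values. If $F(p)\le q$, the condition forces $\dot f(p)\le q$, and hence $p\le\dot g(q)\le G(q)$. Thus $F$ and $G$ witness (a). ∎

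**Proof of Corollary C.** Choose a cofinal set $C_j\subseteq[\lambda_j]^{<\theta_j}$ of size $\lambda_j$, and put $Q_i=\prod_{j=i}^4C_j$. These orders are σ-directed and form the required Tukey chain. The least size of an unbounded subset of $Q_i$ is $\theta_i$, and its cofinality is $\lambda_i$.

Both numbers are preserved by ccc forcing, since every new infinite subset of $Q_i$ is covered by an old subset of the same cardinality. Tukey equivalent systems have the same unbounding and dominating numbers. Theorem A therefore gives the stated values.

For the last assertion, take $\theta_i=\aleph_{i+1}$, and take $\lambda_4<\lambda_3<\lambda_2<\lambda_1<\lambda$ to be strong limit cardinals of cofinality $\aleph_5$. ∎
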